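# Phase transition structure of scalarized neutron stars: a sharp bound on the linear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear term $\alpha$ in the scalar coupling acts on the scalarization phase transition like an external field. Landau theory suggests that the number of equilibrium stars then drops from five to three to one as $\alpha$ grows. For first-order scalarization, however, the last step has not been found numerically: the positively scalarized branch was reported to survive up to $\alpha=10$ at quadratic coupling $\beta=-18$. Here we treat the problem analytically, using the full static field equations. We prove that stars with $3\tilde p\le\tilde\varepsilon$ can be positively scalarized only if $\alpha\le\Delta_*|\beta|$, whatever the equation of state and the scalar mass. The constant $\Delta_*\approx0.45$ is determined by the self-gravitating ball of radiation, and it is optimal. For stiffer cores with $\tilde p\le w\tilde\varepsilon$ we obtain $\alpha<\frac12|\beta|\ln(1+6w)$. For a massless scalar at large $|\beta|$, we construct stars that approach the optimal bound, show that the threshold for stars of ordinary size is half as large, and show that the number of equilibria at a given baryon mass is unbounded. For polytropes, five equilibria persist up to at least $\alpha\propto\sqrt{|\beta|}$.

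## I. Introduction

In some scalar-tensor theories, a sufficiently compact star is unstable to the growth of a scalar cloud. This is spontaneous scalarization, found by Damour and Esposito-Farèse (DEF) [1,2]. It has long been compared to the magnetization of a ferromagnet [3].

Ünlütürk et al. [4] showed that the transition is of first order in most of the parameter space, and Muniz et al. [5] constructed its free energy numerically. More recently, Özinan et al. [6] derived the energy function in perturbation theory, and Cembranos [7] related the order of the transition to baryon number conservation. These two derivations describe the neighborhood of the bifurcation point.

Staykov et al. [8] studied a linear term $\alpha$ in the coupling. From a tilted Landau ansatz they predicted five, then three, and finally one equilibrium as $\alpha$ increases. They found the last regime at small $|\beta|$, where Rosca-Mead et al. [9] had also seen the positively scalarized branch disappear. In their first-order example, $\beta=-18$, the branch was still present at $\alpha=10$. This leaves open whether it always ends, and where. An expansion around the bifurcation point cannot decide this, since the stars in question are strongly scalarized.

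In this study we show that the branch ends, and we find the optimal constant in the resulting bound. We also prove the existence of the five-solution regime and show that five is not the largest possible number. No numerical solutions are used.

The closest earlier bounds are those of Tsuchida et al. [10] and Nicolis [11]. The former bounded the scalar amplitude at the stellar surface in massless theories by Buchdahl's method. The latter bounded the variation of a light scalar in empty space. Our problem needs a bound that continues into the matter, and ours also allows a scalar mass. We use the phase plane method of Bondi [12], as developed by Andréasson [13] and by Karageorgis and Stalker [14]. Our extremal stars have a thin surface wall, an idea familiar from soliton stars [15].

Section II sets up the equations. Section III reviews the Landau picture and states our results, and Section IV proves them. Section V contains our conclusions.

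## II. Scalar-tensor theory

We use the Einstein frame action of Ref. [8], with $G_*=c=1$:

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-2g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-4V\big)+S_m[\Psi_m;\mathcal A^2g_{\mu\nu}].$$

Here $V=\frac12m_\varphi^2\varphi^2$ and $\mathcal A=e^{\alpha\varphi+\beta\varphi^2/2}$, with $\alpha>0$ and $\beta<0$. We define

$$B=|\beta|,\qquad \kappa=\alpha/B,\qquad \psi=\varphi-\kappa,$$

so that

$$\ln\mathcal A=\tfrac12B(\kappa^2-\psi^2),\qquad k\equiv\frac{d\ln\mathcal A}{d\varphi}=-B\psi. \tag{1}$$

The matter is a perfect fluid. Its Jordan frame energy density, pressure and rest mass density are $\tilde\varepsilon$, $\tilde p$ and $\tilde\rho$. They are nonnegative and continuous inside the star. In the Einstein frame, $\varepsilon=\mathcal A^4\tilde\varepsilon$ and $p=\mathcal A^4\tilde p$.

By a *star* we mean a regular, static, asymptotically flat solution with a finite surface radius $R$, with $\varphi\to0$ at infinity, and with the metric

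$$ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{z^2}+r^2d\Omega^2,\qquad z^2=1-u>0.$$

For radial functions $\Box F=z\,(r^2e^\Phi zF')'/(r^2e^\Phi)$, and the field equations give

$$\Box\varphi=4\pi k(\varepsilon-3p)+m_\varphi^2\varphi,\qquad \Box\Phi=4\pi(\varepsilon+3p)-2V. \tag{2}$$

With the enthalpy $h=\int_0^{\tilde p}d\tilde p/(\tilde\varepsilon+\tilde p)$, hydrostatic equilibrium and the baryon mass read

$$h+\Phi+\ln\mathcal A=\text{const},\qquad M_{\rm b}=\int_0^R4\pi r^2\mathcal A^3\tilde\rho\,\frac{dr}{z}. \tag{3}$$

Let a dot denote $r\,d/dr$, and define

$$\xi=z^2\dot\varphi^2,\qquad U=2r^2V,\qquad y=\dot\Phi,\qquad \eta=zy,$$

$$d=8\pi r^2\varepsilon+\xi+U,\qquad v=8\pi r^2p+\xi-U.$$

Thus $d$ and $v$ are $8\pi r^2$ times the total energy density and the total radial pressure. The Einstein equations become

$$\dot u=d-u,\qquad y=\frac{u+v}{2(1-u)},\qquad \dot v=2v-(d+v)y-4\xi. \tag{4}$$

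The middle equation is equivalent to

$$z(1+y)=\sqrt{1+v+\eta^2}. \tag{5}$$

Note that $v\ge0$ and $y>0$ for all $r>0$, even for a massive scalar. Indeed, $u>0$ by the first of Eqs. (4), and $v/r^2$ is nonincreasing wherever $y\ge0$. At large $r$ we have $y>0$ and $v/r^2\to0$, so $v\ge0$ there. Since $v\ge0$ implies $y>0$, both properties propagate inward.

## III. Spontaneous scalarization and gravitational phase transitions

### A. Current understanding

In the Landau description, the ADM mass at fixed $M_{\rm b}$ is an even sextic polynomial in an order parameter $Q$. It has up to five extrema [4]. The coupling $\alpha$ adds a term linear in $Q$, which tilts the curve toward $Q<0$. The extrema with $Q>0$ then merge and disappear [8]. This argument does not fix the value of $\alpha$ at which they do so.

We need a definition of the positive branch that does not rely on the ansatz. We call a star **positively scalarized** if $\varphi\ge\kappa$ somewhere, that is, if the field reaches the maximum of $\mathcal A$.

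This agrees with the usual meaning in two cases.

- If $3\tilde p\le\tilde\varepsilon$ everywhere, every star with $\varphi>0$ somewhere is of this kind. Otherwise $\varphi$ would have a maximum in $(0,\kappa)$, near which $\Box\varphi\ge0$, contrary to the strong maximum principle.
- If $m_\varphi=0$, then $\psi$ obeys a linear homogeneous equation, so $\psi(0)$ cannot change sign along a branch. The branch that grows out of the $\alpha=0$ stars with $\varphi(0)>0$ therefore has $\varphi(0)>\kappa$ throughout.

For a positively scalarized star, let $r_0$ be the largest radius at which $\varphi=\kappa$. We will use the condition

$$3\tilde p\le\tilde\varepsilon\quad\text{for } r>r_0. \tag{T}$$

Condition (T) is automatic if the region with $3\tilde p>\tilde\varepsilon$ is empty or is a central ball. In such a ball,

$$\Box\psi-\big[4\pi B(3p-\varepsilon)+m_\varphi^2\big]\psi=m_\varphi^2\kappa\ge0,$$

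and the bracket is nonnegative. If $r_0$ were inside the ball, $\psi$ would have a nonnegative interior maximum on a slightly larger ball than $r\le r_0$, with negative boundary values. The maximum principle excludes this.

### B. Statement of the results

Define

$$D(u,v)=\sqrt v\,\frac{\operatorname{arcsinh}\sigma}{\sigma},\qquad \sigma^2=v+\frac{(u+v)^2}{4(1-u)}. \tag{6}$$

Consider the regular solution of general relativity with $p=w\varepsilon$, which we call the *reference ball*. Let $\Delta(w)$ be the maximum of $D$ along it. For radiation, $w=1/3$, we write $\Delta_*=\Delta(1/3)$ and denote $D$ along the solution by $D_{\rm rad}(r)$.

**Result 1.** *Let $\beta<0$, $m_\varphi\ge0$ and $1/3\le w\le1$. If a positively scalarized star satisfies* (T) *and $\tilde p\le w\tilde\varepsilon$, then*

$$\frac{\alpha}{|\beta|}\le\Delta(w)<\frac12\ln(1+6w). \tag{7}$$

*Moreover, $0.443<\Delta_*<0.466$. In particular, for $\alpha>\Delta_*|\beta|$ every star with $3\tilde p\le\tilde\varepsilon$ has $\varphi\le0$ everywhere.*

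For the existence results we take $m_\varphi=0$ and a barotropic equation of state (EOS). We assume that $\tilde\varepsilon(h)$ is continuous, and locally Lipschitz for $h>0$. We say that the EOS has a *conformal point* $h_*$ if $\tilde\varepsilon>3\tilde p$ for $0<h<h_*$ and $\tilde\varepsilon<3\tilde p$ just above $h_*$. This is the usual situation for stiff nuclear matter.

**Result 2.** *Let $m_\varphi=0$, and let the EOS have a conformal point. Fix $\kappa,\Psi,M>0$ and $w>1/3$. Suppose that $D_{\rm rad}-\kappa-\Psi$ changes sign at least $j$ times. Then, for $\alpha=\kappa B$ and all sufficiently large $B$, there are at least $j$ positively scalarized stars with*

$$M_{\rm b}=M\exp\big[\tfrac32B(\Psi^2-\kappa^2)\big]. \tag{8}$$

*They satisfy* (T)*, $\tilde p\le w\tilde\varepsilon$, and $\varphi>0$ everywhere.*

Taking $\Psi$ small shows that positively scalarized stars exist for every $\kappa<\Delta_*$. Taking $\Psi=\kappa$ shows that they exist with any prescribed baryon mass for $\kappa<\Delta_*/2$. We will see that both thresholds are sharp.

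**Result 3.** *Let $m_\varphi=0$, $\tilde p=K\tilde\rho^{1+1/n}$ and $\tilde\varepsilon=\tilde\rho+n\tilde p$, with $0<n\le1$. For every sufficiently large $N_0$ there are $a_0,B_0>0$ with the following property. If $B\ge B_0$ and $0<\alpha\le a_0\sqrt B$, there are at least five stars with $M_{\rm b}=N_0B^{-3/2}$. Three of them have $\varphi<0$ everywhere and two have $\varphi>0$ everywhere.*

## IV. Results

### A. The reference ball

For the reference ball, Eqs. (4) reduce to the planar system

$$\dot u=d-u,\qquad \dot d=d\,[2-(1+1/w)y],\qquad v=wd. \tag{9}$$

The regular orbit leaves the origin with $d/u\to3$. The system has one other fixed point with $d>0$, at $u=d=4w/(1+6w+w^2)$. Its exponents are

$$\frac{-(1+3w)\pm i\sqrt{7+42w-w^2}}{2(1+w)},$$

so it is a focus. For radiation, the regular orbit is known to spiral into this point, $(u,v)=(3/7,1/7)$ [16,17].

Consider the initial arc on which $\dot d>0$, or equivalently $y<y_1\equiv2w/(1+w)$. The first of Eqs. (9) says that $u=r^{-1}\int_0^rd\,dr'$ is the radial average of the increasing function $d$. Hence $\dot u>0$, and $y$ increases as well. Next,

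$$(3u-d)^{\displaystyle\cdot}=-(3u-d)+(1+1/w)\,yd.$$

Thus $3u-d$ is also the radial average of an increasing function, and $\dot d\le3\dot u$.

The arc must end, because an orbit cannot approach a focus monotonically. It ends at a point $(u_1,v_1)$ where $y$ crosses $y_1$ transversally, so it depends continuously on $w$. Write the arc as $v=f(u)$. On it we have

$$0\le f'\le3w,\qquad y\le\frac{2w}{1+w}. \tag{10}$$

We extend $f$ by the constant $v_1$ for $u>u_1$ and define

$$\mathcal R_w=\{0\le u<1,\ \ 0\le v\le f(u)\}.$$

The height $v_1$ can be bounded in closed form, by a special case of the argument of Refs. [13,14]. Let $\Omega=3w$ and $G=\eta+(1+\Omega)z$. Equations (2) and (9) give

$$z\dot G=\tfrac12(1+\Omega)(1-z^2)-\eta(z+\eta).$$

If $G>1+\Omega$, then $\eta>(1+\Omega)(1-z)$ and $z+\eta>1$, so $\dot G<0$. Since $G=1+\Omega$ at the center, $G\le1+\Omega$ everywhere. Therefore

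$$v=2\eta z-1+z^2\le(1-z)\big[(1+2\Omega)z-1\big]\le\frac{9w^2}{1+6w}. \tag{11}$$

### B. The end of the positively scalarized branch

The proof of Result 1 has two steps. The first limits the pressure that any star can hold. The second limits how high this pressure can lift the scalar field.

**Step 1: every star with $\tilde p\le w\tilde\varepsilon$ stays in $\mathcal R_w$.**

Take $w'$ slightly larger than $w$, and let $f$ and $y_1$ refer to $w'$. At the center, the limit of $v/u$ is at most $3w<f'(0)$, so the star starts strictly below $v=f(u)$. Suppose that it touches this curve for a first time. There $v>0$, so either $p>0$ or $\xi>0$.

If the contact is on the arc, we use the fact that $\dot v-f'\dot u$ vanishes when $d=v/w'$ and $\xi=0$. Equations (4) then give

$$\dot v-f'\dot u=-(y+f')\Big[8\pi r^2\Big(\varepsilon-\frac p{w'}\Big)+\Big(1+\frac1{w'}\Big)U\Big]-\xi\Big[4-\Big(\frac1{w'}-1\Big)(y+f')\Big].$$

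The first bracket is nonnegative, and it is positive if $p>0$. For $1/3\le w'\le1$, Eq. (10) gives

$$\Big(\frac1{w'}-1\Big)(y+f')\le(1-w')\Big(3+\frac2{1+w'}\Big)\le3.$$

For $w'>1$ the left side is negative. The second bracket is thus positive, and $\dot v-f'\dot u<0$.

If the contact is on the horizontal part, then $y\ge y_1$, and

$$\dot v\le8\pi r^2\big[2p-y_1(\varepsilon+p)\big]-2\xi-2U<0.$$

Either conclusion contradicts a first contact from below. Letting $w'\to w$ completes the step.

**Step 2: the scalar field is bounded by $D$.**

Let $\varphi(r_a)>0$, and let $r_b\le\infty$ be the next zero of $\varphi$. Assume that $k(\varepsilon-3p)\ge0$ on $(r_a,r_b)$. We claim that

$$\varphi(r_a)\le D\big(u(r_a),v(r_a)\big). \tag{12}$$

By Eq. (2), the flux $r^2e^\Phi z\varphi'$ is nondecreasing on this interval. Hence $\varphi'<0$, since otherwise $\varphi$ could not return to zero.

Let $\Pi=\xi-U$ be the scalar contribution to $v$. The scalar equation gives

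$$\dot\Pi=2\Pi-2(2+y)\xi+8\pi r^2k(\varepsilon-3p)\dot\varphi\le-2(1+y)\Pi-2(2+y)U. \tag{13}$$

The right side equals $-2(1+y)\xi-2U$, which is negative. Since $\Pi$ has a nonnegative limit at $r_b$, it is positive on the interval.

Put $\omega=\sqrt\Pi$, so that $\omega^2\le\xi$ and $\omega^2\le v$. Equation (13) gives $\dot\omega\le-(1+y)\sqrt\xi$. With $\sqrt\xi=-z\dot\varphi$ and Eq. (5), we obtain

$$-\dot\varphi\le\frac{-\dot\omega}{\sqrt{1+\omega^2+\eta^2}}. \tag{14}$$

To integrate this we need a lower bound on $\eta$. The equation for $\Phi$ reads

$$z\big[\dot\eta+(1+y)\eta\big]=4\pi r^2(\varepsilon+3p)-U.$$

Combining it with Eq. (13), and using $2z\eta=u+v\ge\Pi$, we find

$$\Big(\ln\frac\eta\omega\Big)^{\displaystyle\cdot}\ge U\Big[\frac{2+y}{\Pi}-\frac2{u+v}\Big]\ge0.$$

Thus $\eta\ge(\eta_a/\omega_a)\,\omega$, where the subscript denotes values at $r_a$. Integrating Eq. (14) gives

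$$\varphi(r_a)\le\int_0^1\frac{\omega_a\,dx}{\sqrt{1+(\omega_a^2+\eta_a^2)x^2}}. \tag{15}$$

The integrand increases with $\omega_a$. Replacing $\omega_a$ by $\sqrt{v_a}$ turns the integral into $D$, which proves Eq. (12).

In a massless vacuum all these inequalities are equalities. There $D$ is exactly the drop of $\varphi$ out to infinity, in agreement with the DEF matching formula [1].

**Conclusion of the bound.** The integral in Eq. (15) decreases with $\eta_a$, so $D$ decreases with $u$ at fixed $v$. Its maximum over $\mathcal R_w$ is therefore attained on the arc. The whole reference ball lies in $\mathcal R_w$ by the argument of Step 1, so this maximum is $\Delta(w)$.

For $r>r_0$ we have $\varphi<\kappa$, and hence $k>0$. Condition (T) then allows $r_a=r_0$ in Step 2, and

$$\kappa\le\Delta(w)<\operatorname{arcsinh}\sqrt{v_1}\le\tfrac12\ln(1+6w),$$

where the last step uses Eq. (11). This is Eq. (7).

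The proof used very little about the theory. It applies to any $\mathcal A$ that increases on $(0,\kappa)$, and to any $V\ge0$ with $V(0)=0$ and $V'\ge0$ for $\varphi\ge0$.

### C. The value of $\Delta_*$

For radiation, let $q=1-v/u$. Equations (9) become

$$\dot u=u(2-3q),\qquad \dot q=\frac{(1-q)\,[u(4+q)-3q]}{1-u}.$$

The regular orbit has the expansion

$$u=\tfrac54q-\tfrac{95}{112}q^2+0.314\,q^3-0.179\,q^4+\cdots. \tag{16}$$

We enclose it between two parabolas $u_c=\frac54q-cq^2$. On such a parabola, $(u-u_c)^{\displaystyle\cdot}=-q^2P_c(q)/(1-u)$, where

$$P_{7/10}=1.0375-4.255\,q+5.915\,q^2-2.45\,q^3,$$

$$P_{17/20}=-0.0125-2.8075\,q+6.6725\,q^2-3.6125\,q^3.$$

These coefficients are exact. On $[0,1/2]$ we have $P_{7/10}\ge1.0375-4.255q+4.69q^2>0$. On $[0,2/5]$ we have $P_{17/20}<0$.

The orbit starts between the two parabolas, because $7/10<95/112<17/20$. It therefore stays below $u_{7/10}$ until $q=1/2$, and above $u_{17/20}$ until $q=2/5$. Between them, $\dot q>0$.

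At $q=2/5$ we thus have $u\ge0.364$ and $v\ge0.2184$. It follows that $(0.364,\,0.2184)\in\mathcal R_{1/3}$, and

$$\Delta_*\ge D(0.364,\,0.2184)>0.443.$$

On the rising arc $2u+v\le1$, which at $q=1/2$ would require $v\le1/5$. Since $v$ increases along the arc, the arc ends before $q=1/2$. Hence

$$v_1\le\max_{q\le1/2}(1-q)\,u_{7/10}<0.233,\qquad \Delta_*<\operatorname{arcsinh}\sqrt{0.233}<0.466.$$

This completes the proof of Result 1. The four terms in Eq. (16) give the estimate $\Delta_*\approx0.45$, attained near $q=0.4$.

### D. Stars that approach the bound

We now prove Result 2. The stars we construct have a core held at the conformal point, where the scalar source vanishes and the fluid behaves as radiation. The core is enclosed by a wall of thickness $O(1/B)$, in which fluid pressure is converted into scalar pressure.

We will use two standard tools. The first is continuous dependence of solutions on their data. It extends to the stellar surface whenever $h'\ne0$ there, since $h$ can then be used as the independent variable. The second is the Poincaré–Miranda theorem [18]: two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite sides and the second on the other pair.

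**Setup.** We integrate outward from the central values $(h_c,\psi_c)$, with $\Phi(0)=0$. We rescale $r$ so that $(\mathcal A_ce^{h_c})^2r$ is the new radius. With $W(h)=e^{-4h}\tilde p(h)$, Eq. (3) gives, in these units,

$$p=e^{-4\Phi}W,\qquad \varepsilon-3p=e^{-4\Phi}W',\qquad \psi^2=\psi_c^2+\frac2B(h+\Phi-h_c). \tag{17}$$

Here $W'=dW/dh$ is positive below $h_*$ and negative just above it. For $g=z\varphi'$ we have

$$h'=\frac{B\psi g}{z}-\Phi',\qquad g'=-\Big(\frac2r+\Phi'\Big)g-\frac{4\pi B\psi}{z}e^{-4\Phi}W'. \tag{18}$$

Let $D_{\rm rad}$ refer to the radiation ball with central pressure $W(h_*)$. Choose $\bar r$ and $j$ disjoint closed intervals in $(0,\bar r)$, such that $D_{\rm rad}-\kappa-\Psi$ has opposite signs at the two ends of each. Choose $0<\gamma<\Psi$ so that its absolute value at all these ends exceeds $3\gamma$. We take central values in the rectangle

$$|h_c-h_*|\le b,\qquad |\psi_c-\Psi|\le\gamma. \tag{19}$$

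We first fix $b$ small and then take $B$ large.

**The core.** Follow the solution while $r\le\bar r$ and $|h-h_*|\le b$. The function $H=8\pi W+e^{4\Phi}g^2$ obeys

$$H'=-8\pi W'\,\Phi'+2e^{4\Phi}g^2\Big(\Phi'-\frac2r\Big).$$

The coupling $B$ has canceled. In this band $W'$ and $W-W(h_*)$ are $O(b)$. As long as $\Phi$, $\Phi'$ and $1/z$ remain bounded, Grönwall's inequality gives $g^2=O(b)$.

The metric equations are then those of the radiation ball, with source errors $O(b)$. A second use of Grönwall's inequality shows that $u$, $v$, $\Phi$ and $\Phi'$ differ from their radiation values by $O(b)$. For small $b$ this confirms the assumed bounds. All constants are independent of $B$, and Eq. (17) gives $\psi=\psi_c+O(1/B)$.

**Leaving the core.** Equations (2) and (3) imply

$$\Box h=-4\pi(\varepsilon+3p)-4\pi B^2\psi^2e^{-4\Phi}W'+Bg^2.$$

On the two edges of the band, the $B^2$ term dominates for large $B$. Thus $\Box h<0$ on the lower edge and $\Box h>0$ on the upper one. A solution coming from the interior cannot be tangent to an edge, and one that starts on an edge leaves at once.

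Let $r_e$ be the exit radius, and define

$$\tau=\begin{cases}r_e,&\text{for an exit through the lower edge before }\bar r,\\ \bar r,&\text{if there is no exit before }\bar r,\\ 2\bar r-r_e,&\text{for an exit through the upper edge before }\bar r.\end{cases}$$

By transversality, $\tau$ is continuous on the rectangle (19). It equals $0$ at $h_c=h_*-b$ and $2\bar r$ at $h_c=h_*+b$.

**The wall.** Suppose that $\tau$ lies in one of our intervals, $I$. Put $s=B(r-r_e)$. For bounded $s$, the quantities $r,u,\Phi,\psi$ change by $O(1/B)$. Equations (18) tend to

$$\frac{dh}{ds}=\frac{\psi g}{z},\qquad \frac{dg}{ds}=-\frac{4\pi\psi}{z}e^{-4\Phi}W'(h),$$

with constant coefficients. The limiting initial data are $h=h_*-b$ and $g\le0$. Since $W'>0$ below $h_*$, the limiting solution reaches $h=0$ at finite $s$, with $g<0$. It also conserves $H$, and hence $v=r^2e^{-4\Phi}H$.

The initial data lie in a compact set, so this description is uniform. For large $B$ the solution therefore has a surface. Its values of $u$ and $v$ there are those of the radiation ball at $r=\tau$, up to $O(b)+o(1)$.

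**Matching.** Outside the surface, $\varphi$ decreases by exactly $D(u,v)$. The boundary condition $\varphi(\infty)=0$ becomes

$$F_1\equiv D_{\rm rad}(\tau)-\psi_c-\kappa+E_1=0,$$

with $|E_1|<\gamma$ for small $b$ and large $B$.

The baryon mass is $\mathcal A_c^{-3}$ times a factor that lies between two positive constants. By Eq. (1), condition (8) becomes

$$F_2\equiv\psi_c^2-\Psi^2+E_2=0,\qquad E_2=O(1/B).$$

The errors $E_1,E_2$ are continuous on the closed set where $\tau\in I$. We extend them continuously to the rectangle (19) with the same bounds. In $F_1$ we replace $\tau$ by the nearest point of $I$.

Then $F_1$ has opposite signs on the sides $h_c=h_*\pm b$, and $F_2$ has opposite signs on the sides $\psi_c=\Psi\pm\gamma$. They have a common zero. At this zero $\tau\in I$, because $F_1\neq0$ whenever its argument is an endpoint of $I$. The zero is therefore a star.

Inside this star $\varphi>\kappa$, so $r_0>R$ and (T) holds. Also $h\le h_*+b$, which gives $\tilde p\le w\tilde\varepsilon$ for small $b$. Different intervals give different stars. This proves Result 2.

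### E. Sharp thresholds and the number of equilibria

Let us draw three consequences for the massless theory.

**The end of the branch.** Fix an EOS with a conformal point, and $w\in(1/3,1]$. Let $\alpha_c$ be the supremum of the couplings that admit a positively scalarized star with (T) and $\tilde p\le w\tilde\varepsilon$. Results 1 and 2 give

$$\Delta_*\le\liminf_{B\to\infty}\frac{\alpha_c}{B}\le\limsup_{B\to\infty}\frac{\alpha_c}{B}\le\Delta(w),$$

and $\Delta(w)\to\Delta_*$ as $w\to1/3$.

The constant is also optimal at $w=1/3$ exactly. To see this, take an EOS with $\tilde\varepsilon=3\tilde p$ for all $h\ge h_*$, so that $W$ is constant there. Use the band $h\ge h_*-b$, and let $h_c$ range up to $h_*+\Phi_{\rm rad}(\bar r)$. At that end $g\equiv0$ up to $\bar r$, so $\tau=\bar r$. The rest of the proof is unchanged, and the resulting stars have $3\tilde p\le\tilde\varepsilon$ everywhere.

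**Stars of ordinary size.** For $\kappa<\Delta_*/2$, Result 2 with $\Psi=\kappa$ gives stars of any prescribed baryon mass. They have $\mathcal A_c=O(1)$, so their radii stay bounded above and below.

Conversely, fix $\kappa>\Delta/2$, where $\Delta=\Delta(w)$. Consider stars that satisfy the hypotheses of Result 1 and have $h\le h_{\max}$. We claim that, for large $B$,

$$\ln\mathcal A\ge\tfrac12B\,\Delta\,(2\kappa-\Delta)-O(1) \tag{20}$$

throughout the star. Since $\Phi$ increases, Eq. (3) gives $\ln\mathcal A\ge\ln\mathcal A(R)-h_{\max}$. It is thus enough to consider the surface.

If $r_0\ge R$, Step 2 with $r_a=R$ gives $\kappa\le\varphi(R)\le\Delta$. Equation (20) then follows from Eq. (1).

If $r_0<R$, put $L=\Phi-\Phi(r_0)$. Equation (3) gives $B\psi^2/2\le L+h_{\max}$. While $\varphi>0$, Eqs. (11), (13) and (15) give $\varphi\le\omega\le\sqrt{9/7}\,e^{-L}$. If $L$ reached $\ln(4/\kappa)$ inside the star, the first inequality would keep $\varphi>\kappa/2$ up to that point for large $B$. The second would give $\varphi<\kappa/2$ there. So $L$ is bounded, and $\ln\mathcal A(R)\ge B\kappa^2/2-O(1)$. This implies Eq. (20), since $\kappa^2\ge\Delta(2\kappa-\Delta)$.

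Finally, $8\pi r^2p\le v\le9/7$. The physical radius $\mathcal Ar$ of a layer with pressure $\tilde p$ therefore obeys

$$\mathcal Ar\le\frac1{\mathcal A}\sqrt{\frac{9}{56\pi\tilde p}}.$$

Above $\alpha=\Delta B/2$, the region in which the pressure exceeds any given value is thus exponentially small in $B$.

**More than five equilibria.** The radiation orbit spirals into its fixed point, where the gradient of $D$ is nonzero. Hence $D_{\rm rad}$ oscillates infinitely often around

$$D_\infty=\frac1{\sqrt2}\operatorname{arcsinh}\sqrt{\frac27}=0.36\ldots$$

Take $\kappa=\Psi=D_\infty/2$ in Result 2. Along $\alpha=D_\infty|\beta|/2$, the number of stars with any given baryon mass then tends to infinity as $|\beta|\to\infty$.

Multiple solutions with oscillating scalar profiles are known [19]. The present ones have no scalar nodes, and they all have nearly the same central pressure.

### F. Five equilibria

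We finally prove Result 3. The polytrope has a conformal point, and $\tilde\varepsilon-3\tilde p\le\tilde\rho$. Set

$$\delta=1/B,\qquad a=\alpha/\sqrt B,\qquad \theta=k/\sqrt B,\qquad x=\sqrt B\,e^{a^2}r.$$

With $x$ as the radius, the equations become

$$\Box\theta=-4\pi\theta e^{-2\theta^2}(\tilde\varepsilon-3\tilde p),\qquad \Box\Phi=4\pi\delta\,e^{-2\theta^2}(\tilde\varepsilon+3\tilde p),$$

$$(xu)'=\delta x^2\big(8\pi e^{-2\theta^2}\tilde\varepsilon+z^2\theta'^2\big),\qquad h=h_c-\Phi+\tfrac12(\theta^2-\theta_c^2). \tag{21}$$

They are invariant under $\theta\to-\theta$ and do not contain $a$. The boundary condition is $\theta_\infty=a$, and

$$M_{\rm b}=B^{-3/2}e^{-3a^2/2}N,\qquad N=\int4\pi x^2e^{-3\theta^2/2}\tilde\rho\,\frac{dx}z.$$

**The flat limit.** We first set $\delta=0$. We label solutions by $0<h_c<h_*$ and $\theta_s\ge0$, where $\theta_c^2=\theta_s^2+2h_c$ and $\theta_c>0$. The field $\theta$ decreases, and the surface is at $\theta=\theta_s$.

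The surface is reached at a finite radius. Otherwise $\chi=\theta-\theta_s$ would be positive everywhere, with $-\nabla^2\chi\ge c\chi^3$ for some $c>0$, because $n\le1$. Then $x\chi$ is concave and positive, hence nondecreasing, and

$$x\chi\ge-x^2\chi'\ge c\int_0^x\chi^3x'^2dx'.$$

Since $\chi$ decreases, the right side is at least $c(x\chi)^3/3$, so $x\chi$ is bounded. But $\chi\ge\text{const}/x$ at large $x$, so the integral diverges. This is a contradiction.

At the surface, $\theta_\infty=\theta+x\theta'$. We need three properties of this function and of $N$.

*(i) On compact ranges of $h_c$, $\theta_\infty$ is negative for small $\theta_s$ and positive for large $\theta_s$.* It is negative at $\theta_s=0$, and hence nearby. For large $\theta_s$, use $\bar x=\theta_ce^{-\theta_c^2}x$, in terms of which

$$\nabla^2h=-4\pi\frac{\theta^2}{\theta_c^2}e^{4h_c}W'(h)+\frac{h'^2}{\theta^2},\qquad \theta^2=\theta_c^2-2(h_c-h). \tag{22}$$

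This equation has a regular limit as $\theta_c\to\infty$. The limiting solution has a finite radius by the argument above. Hence $x\theta'=\bar xh'/\theta\to0$ at the surface, and $\theta_\infty>0$.

*(ii) On the set $\theta_\infty=0$, $N\to\infty$ as $h_c\to0$.* On this set $\int|\nabla\theta|^2=\int\mathcal V\theta^2$, where $\mathcal V=4\pi e^{-2\theta^2}(\tilde\varepsilon-3\tilde p)$. The Hölder and Sobolev inequalities bound $\int\mathcal V^{3/2}$ below by a universal positive constant. On the other hand, $\int\mathcal V^{3/2}\le(4\pi)^{3/2}\tilde\rho_c^{1/2}N$.

*(iii) $N\to\infty$ as $h_c\to h_*$, uniformly in $\theta_s$.* At $h_c=h_*$, Eq. (22) has a constant solution, and $1/\theta_c^2$ ranges over a compact set. The radius $\bar x$ at which $h=h_*/2$ therefore diverges uniformly. The claim follows from $N\ge\text{const}\cdot\bar x^3e^{3\theta_c^2/2}\theta_c^{-3}$.

**Four strongly scalarized stars.** By (i), $N$ is bounded on the set where $h_c=h_*/2$ and $\theta_\infty=0$. Take $N_0$ above this bound. By (ii) and (iii), choose $h_1<h_*/2<h_2$ so that $N>N_0$ at all zeros of $\theta_\infty$ on the lines $h_c=h_1,h_2$. By (i), choose a rectangle $[h_1,h_2]\times[\theta_1,\theta_2]$, with $\theta_1>0$, on whose bottom and top $\theta_\infty$ has opposite signs.

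On this compact rectangle the surface is reached transversally. Thus $\theta_\infty$ and $N$ are continuous in $\delta$ at $\delta=0$, and all these strict inequalities persist for small $\delta$ and $a$.

Each of the level sets $\theta_\infty=\pm a$ separates the top from the bottom, so it contains a connected set joining the other two sides. Along this set, $e^{-3a^2/2}N-N_0$ is positive at both ends and negative at $h_c=h_*/2$. It therefore has at least two zeros.

The sign $+a$ gives two stars with $\varphi=(a-\theta)/\sqrt B<0$. The sign $-a$ gives, after $\theta\to-\theta$, two stars with $\varphi>0$.

**The weakly scalarized star.** Let $\mathcal G=\delta+a^2$ and $\lambda=\mathcal G^{3/(3-n)}$. Put

$$\theta=a\Theta,\qquad h=\lambda Y,\qquad x=(\lambda^{1-n}/\mathcal G)^{1/2}\zeta.$$

For $1/2\le\Theta_c\le2$, Eqs. (21) give $u=O(\lambda)$ and $\Theta-\Theta_c=O(\lambda/\mathcal G)$. Both tend to zero with $\mathcal G$. The equation

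$$\Box h=-4\pi e^{-2\theta^2}\big[\delta(\tilde\varepsilon+3\tilde p)+\theta^2(\tilde\varepsilon-3\tilde p)\big]+z^2\theta'^2$$

then reduces, uniformly, to the Lane–Emden equation

$$\nabla_\zeta^2Y=-\text{const}\cdot\mu\,Y^n,\qquad \mu=\frac{\delta+a^2\Theta_c^2}{\mathcal G}\in[\tfrac14,4].$$

Hence $\Theta_\infty=\Theta_c+o(1)$ and $N=\text{const}\cdot\mu^{-3/2}Y_c^{(3-n)/2}+o(1)$.

The Poincaré–Miranda theorem in $(Y_c,\Theta_c)$ now gives a solution with $\Theta_\infty=1$ and the required baryon mass. It has $\varphi<0$. Its central enthalpy tends to zero with $\mathcal G$, so it differs from the other four. This proves Result 3.

## V. Conclusions

We have shown that the positively scalarized branch ends at a finite linear coupling. For stars with $3\tilde p\le\tilde\varepsilon$ the bound is $\alpha\le\Delta_*|\beta|$, with $\Delta_*\approx0.45$. It is independent of the EOS and the scalar mass, and the constant cannot be lowered. Even for cores as stiff as $\tilde p=\tilde\varepsilon$, under condition (T), the branch ends before $\alpha=|\beta|$.

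The strong coupling limit shows why the branch can survive far beyond the small values of $\alpha$ that deform the Landau curve. The core settles at the conformal point and becomes a ball of radiation, whose pressure supports a scalar field of order unity. Stars of ordinary size then exist up to $\alpha\simeq\Delta_*|\beta|/2$, and exponentially small ones up to $\alpha\simeq\Delta_*|\beta|$. In the first range, the number of equilibria at fixed baryon mass can exceed that of any polynomial ansatz of fixed degree. For polytropes, the five-solution regime itself extends at least to $\alpha\propto\sqrt{|\beta|}$.

The bound also provides a test of numerical searches. At $\beta=-18$, it excludes positively scalarized stars with $3\tilde p\le\tilde\varepsilon$ for $\alpha\ge8.4$. Any such branch at $\alpha=10$, as reported in Ref. [8], must therefore consist of stars with $3\tilde p>\tilde\varepsilon$ somewhere. For $\tilde p\le\tilde\varepsilon$ and (T), it ends before $\alpha=17.6$. We have not examined those numerical solutions.

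Several questions remain open. Results 2 and 3 concern massless scalars, and we have not estimated how large $|\beta|$ must be for them to apply. We have not analyzed stability, nor found where the five-solution regime ends. The absence of the positive branch also does not imply that the negative solution is unique. Finally, our proofs use spherical symmetry, so the corresponding bound for rotating stars is still to be found.
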